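# A counting proof of the ergodic decomposition of the $p$-adic Hua measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis determined how Neretin's $p$-adic Hua measures decompose into the ergodic measures of Bufetov and Qiu. We give a short, elementary and self-contained proof. Modulo $\mathbb Z_p$, a matrix is a homomorphism with a finite image $G$, and it factors through $G$ in $|\mathrm{Aut}\,G|$ ways. This shows that the Cohen–Lenstra mixture of ergodic measures dominates the Hua measure. Both have mass one, so they are equal. The same count settles the symmetric case, which Assiotis posed as a problem.

## 1. Introduction

### The theorem

Fix a prime $p$ and a real number $s>-1$. Put $q=p^{-1}$ and $u=p^{-s}$, so that $0<uq<1$. Write
$$
(a)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad c_N=\frac{(uq)_N^2}{(uq)_{2N}},\qquad c=(uq)_\infty=\lim_{N\to\infty}c_N>0 .
$$

**Hua measures.** Every $Z\in\mathrm{Mat}_N(\mathbb Q_p)$ has a Smith form $B\,\mathrm{diag}(p^{-k_1},\dots,p^{-k_N})\,C$, with $B,C\in\mathrm{GL}_N(\mathbb Z_p)$ and $k_j\in\mathbb Z\cup\{-\infty\}$. Set $\gamma(Z)=\prod_{k_j>0}p^{k_j}$ and
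$$
dM_N(Z)=c_N\,\gamma(Z)^{-s-2N}\,d\mathrm{vol}(Z),
$$
where vol is the additive Haar measure giving $\mathrm{Mat}_N(\mathbb Z_p)$ mass one. Neretin [N] showed that the $M_N$ are the laws of the $N\times N$ corners under a single probability measure $M$ on $\mathrm{Mat}(\mathbb N,\mathbb Q_p)$. This is the *$p$-adic Hua measure*.

**Ergodic measures.** Let $\Delta$ be the set of nonincreasing sequences $k=(k_1,k_2,\dots)$ in $\mathbb Z\cup\{-\infty\}$. For $k\in\Delta$ put $\kappa=\lim k_n$, and let $\mu_k$ be the law of
$$
A_k=\Big[\sum_{n:\,k_n>\kappa}p^{-k_n}X_i^{(n)}Y_j^{(n)}+p^{-\kappa}W_{ij}\Big]_{i,j\ge1}.
$$
Here all $X_i^{(n)},Y_j^{(n)},W_{ij}$ are independent and uniform on $\mathbb Z_p$, and $p^\infty=0$. Bufetov and Qiu [BQ] proved that the $\mu_k$ are exactly the ergodic probability measures for $\mathrm{GL}(\infty,\mathbb Z_p)\times\mathrm{GL}(\infty,\mathbb Z_p)$. We use only the definition of $\mu_k$.

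**Partitions.** Let $\Delta_0\subset\Delta$ be the set of partitions, that is, the sequences with $\kappa=0$. For $\lambda\in\Delta_0$ and $i\ge1$ put
$$
\lambda_i'=\#\{n:\lambda_n\ge i\},\qquad l_i=\lambda'_i-\lambda'_{i+1},\qquad |\lambda|=\sum_n\lambda_n,\qquad G_\lambda=\bigoplus_n\mathbb Z/p^{\lambda_n}\mathbb Z .
$$

**Theorem 1** (Assiotis [A, Theorem 1.8]). *There is exactly one probability measure $\nu$ on $\Delta$ with $M=\int\mu_k\,\nu(dk)$. It is supported on $\Delta_0$, where*
$$
\nu(\lambda)=c\,\frac{u^{|\lambda|}\,q^{\sum_i(\lambda_i')^2}}{\prod_{i\ge1}(q)_{l_i}}. \tag{1}
$$
*Under $\nu$, the sequence $\lambda_1',\lambda_2',\dots$ is a Markov chain on $\{0,1,2,\dots\}$ with initial law and transition kernel*
$$
\pi(x)=\frac{c\,u^xq^{x^2}}{(q)_x(uq)_x},\qquad
P(x,y)=\frac{u^yq^{y^2}(q)_x(uq)_x}{(q)_{x-y}\,(q)_y(uq)_y}\quad(0\le y\le x).
$$

### Previous proofs

I know of two.

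* Assiotis [A] uses the Vershik–Kerov ergodic method and the results of [BQ] on orbital measures to reduce the problem to limits of singular numbers. He computes their law for finite $N$ from Macdonald's formula for volumes of double cosets. He then finds two representations of this law by coupled Markov chains, and passes to the limit by Borel–Cantelli and tightness arguments.
* Van Peski [VP] derives the theorem from his description of the boundary of a Hall–Littlewood branching graph, which rests on formulas for skew Hall–Littlewood polynomials. He matches the corner laws of the mixture with $M_N$. He describes the computation as "a surprisingly long series of applications of the Cauchy identity/branching rule and principal specialization formulas" [VP, §6].

### What is new

The new proof of Theorem 1 is in Section 2. Like Van Peski, we compare corner laws. However, we bound the mixture from below by *one of its terms*, so there is no mixture sum to evaluate. We never compute the law of the singular numbers, and we use no ergodic theorem, orbital integral or symmetric function. The passage to infinite matrices needs only $c_N\to c$.

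Section 3 proves the classical identities for Cohen–Lenstra weights that put the answer in the stated form. For completeness we also reprove the two facts that [A] takes as given: the uniqueness of $\nu$ (Section 2, Step 4) and the existence of $M$ (Section 4). Thus no result from the references is needed in the proofs.

Section 5 is not part of the proof of Theorem 1. It gives the decomposition for symmetric matrices asked for in [A, §1.6], which to my knowledge is new.

Counting maps onto a finite group up to automorphisms is a standard device in work on the Cohen–Lenstra heuristics; see [CL], [FW] and especially [CKLPW, Lemma 4]. The interpretation of $\gamma$ as an index appears in [N, §2].

## 2. Proof of the decomposition

Define the Cohen–Lenstra weights and the corresponding mixture by
$$
w(\lambda)=\frac{c\,|G_\lambda|^{-s}}{|\mathrm{Aut}\,G_\lambda|},\qquad R=\sum_{\lambda\in\Delta_0}w(\lambda)\,\mu_\lambda .
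$$
It is classical that $\sum_\lambda w(\lambda)=1$; Lemma 2 below proves this independently of the present section. So $R$ is a probability measure. We show that $R=M$.

Let $T=\mathbb Q_p/\mathbb Z_p$. A coset $f$ of $\mathrm{Mat}_N(\mathbb Z_p)$ in $\mathrm{Mat}_N(\mathbb Q_p)$ is a matrix over $T$, or equivalently a $\mathbb Z_p$-linear map $f:\mathbb Z_p^N\to T^N$. There are countably many cosets, and each has volume one.

**Step 1: the Hua density.** If $Z$ lies in the coset $f$, its Smith form gives $\mathrm{im}\,f\cong\bigoplus_{k_j>0}\mathbb Z/p^{k_j}\mathbb Z$. Hence $\gamma(Z)=|\mathrm{im}\,f|$, and the density of $M_N$ on the coset $f$ is the constant
$$
c_N\,|\mathrm{im}\,f|^{-s-2N}. \tag{2}
$$

**Step 2: the ergodic densities.** Let $\lambda\in\Delta_0$ and $G=G_\lambda$. Let $F$ be the coset of the $N\times N$ corner of $A_\lambda$. Since $\kappa=0$, the independent summand $W$ makes this corner uniform on its coset. Its density on a coset $f$ is therefore the constant $\Pr(F=f)$.

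Let $e_j$ and $\varepsilon_n$ be the standard generators of $\mathbb Z_p^N$ and $G$. The definition of $A_\lambda$ says that $F=\xi\circ\eta$, where
$$
\begin{aligned}
\eta&:\mathbb Z_p^N\to G, & e_j&\mapsto\big(Y_j^{(n)}\bmod p^{\lambda_n}\big)_n,\\
\xi&:G\to T^N, & \varepsilon_n&\mapsto\big(p^{-\lambda_n}X_i^{(n)}\bmod\mathbb Z_p\big)_{i\le N}.
\end{aligned}
$$
The maps $\eta$ and $\xi$ are independent and uniform in $\mathrm{Hom}(\mathbb Z_p^N,G)$ and $\mathrm{Hom}(G,T^N)$. Each of these sets has $|G|^N$ elements.

Every isomorphism $\varphi:G\to\mathrm{im}\,f$ gives a different pair $(\xi,\eta)=(\varphi,\varphi^{-1}\circ f)$ with $\xi\circ\eta=f$. Thus
$$
\Pr(F=f)\ \ge\ |\mathrm{Aut}\,G|\cdot|G|^{-2N}\qquad\text{if }\mathrm{im}\,f\cong G. \tag{3}
$$

**Step 3: comparison.** Given $f$, keep only the term of $R$ with $G_\lambda\cong\mathrm{im}\,f$. By (3), the density on $f$ of the $N\times N$ corner under $R$ is at least
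$$
w(\lambda)\,|\mathrm{Aut}\,G_\lambda|\,|G_\lambda|^{-2N}=c\,|\mathrm{im}\,f|^{-s-2N}.
$$
Let $E$ be an event depending on finitely many entries. Comparing with (2), we get
$$
R(E)\ge\frac{c}{c_N}\,M(E)\qquad\text{for all large }N.
$$
Since $c_N\to c$, we have $R(E)\ge M(E)$. The same holds for the complement of $E$, so $R(E)=M(E)$. These events form an algebra generating the Borel sets, and therefore
$$
M=\sum_{\lambda\in\Delta_0}w(\lambda)\,\mu_\lambda. \tag{4}
$$

**Step 4: uniqueness.** This is known from [B] and [BQ], but here is a direct proof. For an infinite matrix $Z$, let $\Gamma(Z)\subset T^{\mathbb N}$ be the group generated by its columns modulo $\mathbb Z_p$. Let $k\in\Delta$.

* Suppose $\kappa\le0$, and let $k^+$ be the partition formed by the positive terms of $k$. Modulo $\mathbb Z_p$, the $j$th column of $A_k$ is $\xi(\eta(e_j))$ as in Step 2, with $G=G_{k^+}$ and with $i,j$ now unrestricted. The $\eta(e_j)$ are i.i.d. uniform in $G$, so almost surely they exhaust $G$. Likewise the coordinates of $\xi$ almost surely exhaust $\mathrm{Hom}(G,T)$, so $\xi$ is injective. Hence $\Gamma(A_k)\cong G_{k^+}$ almost surely.
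* Suppose $\kappa>0$. Modulo $\mathbb Z_p$, the columns of the finite sum in $A_k$ take finitely many values, while those of $p^{-\kappa}W$ are almost surely all distinct. Hence $\Gamma(A_k)$ is almost surely infinite.

Multiplying $A_k$ by $p^{-1}$ adds one to every $k_n$. So, almost surely, $\Gamma(p^{-1}A_k)$ is infinite if $\kappa\ge0$ and finite otherwise. For $\lambda\in\Delta_0$, the Borel set
$$
E_\lambda=\{Z:\ \Gamma(Z)\cong G_\lambda\text{ and }\Gamma(p^{-1}Z)\text{ is infinite}\}
$$
thus satisfies $\mu_k(E_\lambda)=\mathbf 1_{k=\lambda}$ for every $k\in\Delta$.

If $M=\int\mu_k\,\nu(dk)$, then (4) gives $\nu(\{\lambda\})=M(E_\lambda)=w(\lambda)$. These masses sum to one, so $\nu=w$.

## 3. The weights and the Markov chain

The following lemma involves no $p$-adic matrices. The formula for $|\mathrm{Aut}\,G_\lambda|$ is classical, the total mass goes back to Hall [H] and Cohen–Lenstra [CL], and the chain is Fulman's [F].

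**Lemma 2.** *The weight $w(\lambda)$ equals the right side of (1). The weights sum to one, and under $w$ the sequence $(\lambda_i')_{i\ge1}$ is the Markov chain with initial law $\pi$ and kernel $P$.*

*Proof.* **The formula.** The group $G_\lambda$ has
$$\prod_{m,n}p^{\min(\lambda_m,\lambda_n)}=p^{\sum_i(\lambda_i')^2}$$
endomorphisms. An endomorphism is invertible exactly when the map it induces on $G_\lambda/pG_\lambda$ is invertible.

A uniform homomorphism $\mathbb Z/p^a\mathbb Z\to\mathbb Z/p^b\mathbb Z$ induces, modulo $p$, zero if $a<b$ and a uniform scalar otherwise. So a uniform endomorphism induces a block triangular matrix over $\mathbb F_p$, with independent uniform diagonal blocks of sizes $l_i$. This matrix is invertible with probability $\prod_i(q)_{l_i}$. Hence
$$
|\mathrm{Aut}\,G_\lambda|=p^{\sum_i(\lambda_i')^2}\prod_i(q)_{l_i}.
$$
Since $|G_\lambda|^{-s}=u^{|\lambda|}$, this gives (1).

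**$P$ and $\pi$ are stochastic.** Write $P(x,y)=\binom xy_q\,a_u(x,y)$, where
$$
\binom xy_q=\frac{(q)_x}{(q)_y(q)_{x-y}},\qquad a_u(x,y)=u^yq^{y^2}\prod_{j=y+1}^x(1-uq^j).
$$
Let $S_x(u)=\sum_yP(x,y)$. We have the $q$-Pascal rule $\binom xy_q=q^y\binom{x-1}y_q+\binom{x-1}{y-1}_q$. We also have, for $0\le y<x$,
$$
q^ya_u(x,y)+a_u(x,y+1)=a_{uq}(x-1,y)\,\big[(1-uq^{y+1})+uq^{y+1}\big]=a_{uq}(x-1,y).
$$
Together these give $S_x(u)=S_{x-1}(uq)=\dots=S_0(uq^x)=1$.

As $x\to\infty$ we have $P(x,y)\to\pi(y)$, with the summable bound $P(x,y)\le u^yq^{y^2}/(q)_\infty$. So $\sum_y\pi(y)=1$ too.

**The chain.** The chain is nonincreasing, and $P(x,x)=(uq^x)^x<1$ for $x\ge1$. It therefore reaches $0$ almost surely, and its path is $(\lambda_i')_{i\ge1}$ for a unique partition $\lambda$. In the probability of this path the factors $(q)_x(uq)_x$ telescope:
$$
\pi(\lambda_1')\prod_{i\ge1}P(\lambda_i',\lambda_{i+1}')=c\prod_{i\ge1}\frac{u^{\lambda_i'}q^{(\lambda_i')^2}}{(q)_{l_i}}=w(\lambda).
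$$
So $w$ is the law of this random partition. In particular it has mass one. ∎

**This completes the proof of Theorem 1.**

## 4. Complement: existence of the Hua measure

The statement of Theorem 1 presupposes Neretin's result that the $M_N$ are consistent probability measures. Formula (2) gives a quick proof of that as well.

Exactly $p^{am}$ elements of $T^m$ have order dividing $p^a$. Summing a geometric series gives
$$
\zeta_m(t):=\sum_{v\in T^m}\mathrm{ord}(v)^{-t}=\frac{1-p^{-t}}{1-p^{m-t}}\qquad(t>m).
$$
If $H\subset T^m$ is a finite subgroup, then $T^m/H$ is the quotient of $\mathbb Q_p^m$ by a lattice, so it is isomorphic to $T^m$. Hence
$$
\sum_{v\in T^m}\mathrm{ord}(v\bmod H)^{-t}=|H|\,\zeta_m(t). \tag{5}
$$

For an $m\times n$ matrix $f$ over $T$ with image $H$, define
$$
\rho_{m,n}(f)=\frac{(uq)_m(uq)_n}{(uq)_{m+n}}\,|H|^{-s-m-n}.
$$
Appending a column $v$ multiplies the order of the image by $\mathrm{ord}(v\bmod H)$. For $t=s+m+n+1$ we have $\zeta_m(t)=(1-uq^{m+n+1})/(1-uq^{n+1})$. So (5) gives
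$$
\sum_{v\in T^m}\rho_{m,n+1}(f\,|\,v)=\rho_{m,n}(f).
$$
The same holds for rows, because transposition preserves the Smith form.

Since $\rho_{m,0}=1$, the $\rho_{m,n}$ are consistent probability distributions. By (2), $M_N$ is $\rho_{N,N}$ spread uniformly over each coset. The $M_N$ are therefore consistent probability measures, and Kolmogorov's theorem gives $M$.

## 5. Complement: symmetric matrices

Neretin [N] also introduced the measures
$$
d\Lambda_N=b_N\,\gamma(Z)^{-s-N-1}\,d\mathrm{vol}(Z)\quad\text{on }\mathrm{Sym}_N(\mathbb Q_p),
$$
where $\mathrm{vol}(\mathrm{Sym}_N(\mathbb Z_p))=1$ and $b_N$ is a normalizing constant. The group $\mathrm{GL}(\infty,\mathbb Z_p)$ acts on infinite symmetric matrices by $Z\mapsto BZB^t$.

Let $G$ be a finite abelian $p$-group with a perfect symmetric pairing $\delta:G\times G\to T$. Choose $g_1,g_2,\dots$ independently and uniformly in $G$. For $i\le j$, lift $\delta(g_i,g_j)$ independently and uniformly to $Z_{ij}=Z_{ji}\in\mathbb Q_p$. Let $\mu_{G,\delta}$ be the law of $Z$.

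**Theorem 3.** *For every prime $p$ and every $s>-1$, the $\Lambda_N$ can be normalized and are consistent. Their projective limit is*
$$
\Lambda=b\sum_{(G,\delta)}\frac{|G|^{-s-1}}{|\mathrm{Aut}(G,\delta)|}\,\mu_{G,\delta},\qquad b=(1-uq)\prod_{i\ge1}(1-u^2q^{2i+1}),
$$
*where the sum is over isomorphism classes. The measures $\mu_{G,\delta}$ are invariant, ergodic and mutually singular.*

At $s=0$ these weights are the distribution on groups with pairing studied in [CKLPW].

*Proof.* **Consistency.** Let $f\in\mathrm{Sym}_N(T)$ have image $H$. For $v\in T^N$ and $d\in T$ put
$$f'=\begin{pmatrix}f&v\\v^t&d\end{pmatrix},\qquad e=\mathrm{ord}(v\bmod H).$$
The first $N$ columns of $f'$ form the transpose of $(f\,|\,v)$, so they generate a group $H'$ of order $e|H|$. As $H'$ projects onto $H$, it meets $0\oplus T$ in the unique subgroup of order $e$.

Choose $a$, independent of $d$, with $(ev,a)\in H'$. Then $e(v,d)\equiv(0,ed-a)$ modulo $H'$. The last column therefore has order $e\cdot\mathrm{ord}(e^2d-ea)$ modulo $H'$, and
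$$
|\mathrm{im}\,f'|=|H|\,e^2\,\mathrm{ord}(e^2d-ea).
$$
The map $d\mapsto e^2d-ea$ is $e^2$-to-one onto $T$. With $t=s+N+2$, summing over $d$ and then using (5) gives
$$
\sum_{v,d}|\mathrm{im}\,f'|^{-t}=\zeta_1(t)\,\zeta_N(2t-2)\,|H|^{1-t}.
$$
Both series converge because $s>-1$. This proves finiteness and consistency, with $b_0=1$ and
$$
\frac{b_{N+1}}{b_N}=\frac{1-uq^{N+1}}{1-uq^{N+2}}\cdot\frac{1-u^2q^{N+2}}{1-u^2q^{2N+2}}.
$$
Multiplying these ratios shows that $b_N\to b$.

**Decomposition.** View $f\in\mathrm{Sym}_N(T)$ as a pairing on $\mathbb Z_p^N$. Its *type* is the group $\mathbb Z_p^N/\ker f$, of order $|\mathrm{im}\,f|$, with the induced perfect pairing.

Suppose $f$ has type $(G,\delta)$. A homomorphism $\mathbb Z_p^N\to G$ that pulls $\delta$ back to $f$ has kernel contained in $\ker f$. Comparing indices, the two kernels are equal. Such maps therefore correspond to isometries $\mathbb Z_p^N/\ker f\to G$. Hence, under $\mu_{G,\delta}$, the corner has density $|\mathrm{Aut}(G,\delta)|\,|G|^{-N}$ on the coset $f$.

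Let $D_N(G,\delta)$ be the event that the $N\times N$ corner has type $(G,\delta)$ modulo $\mathbb Z_p$. Let $E$ depend on finitely many entries. Comparing densities gives, for all large $N$,
$$
\frac{\Lambda(E)}{b_N}=\sum_{(G,\delta)}\frac{|G|^{-s-1}}{|\mathrm{Aut}(G,\delta)|}\;\mu_{G,\delta}\big(E\cap D_N(G,\delta)\big).
$$
In the construction of $\mu_{G,\delta}$, the event $D_N(G,\delta)$ occurs exactly when $g_1,\dots,g_N$ generate $G$. These events increase to an event of probability one, so monotone convergence gives the decomposition. The type of the corners is almost surely eventually $(G,\delta)$, which gives mutual singularity.

**Invariance and ergodicity.** The group $\mathrm{GL}_N(\mathbb Z_p)$ preserves the uniform measures on $G^N$ and on $\mathrm{Sym}_N(\mathbb Z_p)$. So $\mu_{G,\delta}$ is invariant.

Approximate an invariant event $E$ by an event depending on the $N\times N$ corner. The permutation exchanging $\{1,\dots,N\}$ with $\{N+1,\dots,2N\}$ gives an equally good approximation that is independent of the first. As in the Hewitt–Savage law, it follows that $\mu_{G,\delta}(E)=\mu_{G,\delta}(E)^2$. ∎
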